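\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}

\begin{document}

\title{Rational lemniscates, fingerprints and the area theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Younsi, conjectured by Ebenfelt, Khavinson and Shapiro, identifies the fingerprints of rational lemniscates of degree $n$ with the solutions $k$ of $A\circ k=B$, where $A$ and $B$ are Blaschke products of degree $n$. We give a short, self-contained proof that needs neither the uniformization theorem nor the Beltrami equation. The Laurent coefficients of the exterior conformal map come from a one-line area inequality and the Riesz representation theorem. The rest is Cauchy's theorem and the argument principle.
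\end{abstract}

\maketitle

\section{Introduction: fingerprints and lemniscates}

Write $\D$ for the open unit disk, $\T$ for its boundary and $\D_+$ for the complement of $\overline{\D}$ in the Riemann sphere $\Sph$. A \textit{shape} is a $C^\infty$ Jordan curve $\Gamma\subset\C$. Its inside $\Omega_-$ and its outside $\Omega_+$ are the images of conformal maps $\phi_-:\D\to\Omega_-$ and $\phi_+:\D_+\to\Omega_+$, which are smooth up to the boundary. We always normalize the second map by
$$\phi_+(z)=az+O(1)\quad (z\to\infty),\qquad a>0.$$
The orientation preserving diffeomorphism $k:=\phi_+^{-1}\circ\phi_-$ of $\T$ is called a \textit{fingerprint} of $\Gamma$. A different choice of $\phi_-$ precomposes $k$ with an automorphism of $\D$. Fingerprints do not change when $\Gamma$ is moved by a map
\begin{equation}\label{eqT}
T(z)=az+b\qquad(a>0,\ b\in\C).
\end{equation}
By the conformal welding theorem (Pfluger \cite{PFL}, Kirillov \cite{KIR}), they classify shapes up to these maps.

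Ebenfelt, Khavinson and Shapiro \cite{EKS} showed, by a continuity method, that the fingerprints of polynomial lemniscates of degree $n$ are the $n$-th roots of Blaschke products of degree $n$. They conjectured that rational lemniscates correspond in the same way to the equation $A\circ k=B$ between two Blaschke products. Younsi \cite{YOU} proved this by gluing two disks along $k$ and uniformizing the resulting Riemann surface. Solynin \cite{SOL} later recovered the result by welding quadratic differentials, and Lazebnik \cite{LAZ} records both Younsi's argument and a variant based on the measurable Riemann mapping theorem. The gluing argument is brief because the whole existence problem is handed over to the uniformization theorem.

There are also more direct approaches to welding. The classical one treats $\phi_+\circ k=\phi_-$ as a linear boundary value problem and reduces it to a Fredholm integral equation; see \cite{GAK}, and also \cite[Section 3]{HT}. For analytic $k$, Maibach and Peltola \cite[Proposition 4.2]{MP} give an argument that appeals to the Riemann mapping theorem. The work closest to ours is that of Schippers and Staubach \cite{SS}, who treat all quasisymmetric $k$. They regard composition with $k$ as a bounded symplectic operator on a Hilbert space (see Nag and Sullivan \cite{NS}), solve the welding equation in terms of this operator, and obtain univalence from the Grunsky matrix.

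Our aim is a proof of Younsi's theorem that relies only on a first course in complex analysis and on the Riesz representation theorem in Hilbert space. Two ideas are borrowed from the works above: the welding equation is linear, and the area integral is invariant under $k$. The simplification, which we have not found in the literature, is to apply this invariance to \emph{polynomials only} and to read the resulting inequality as the boundedness of a single linear functional. The vector representing that functional is the sequence of Laurent coefficients of $\phi_+$. No operator has to be shown bounded, compact or invertible, and no boundary regularity theory is needed. Even the Riemann mapping theorem serves only to define fingerprints.

This construction is carried out in section \ref{secan}. Younsi's theorem (Theorem \ref{thmR}) is deduced in section \ref{secrat}, and the polynomial case in section \ref{secpol}.

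\section{Analytic Shapes}
\label{secan}

For a smooth function $u$ on $\T$ with Fourier series $\sum_{m\in\mathbb{Z}}c_mz^m$, Parseval's identity gives the area formula
\begin{equation}\label{eqarea}
S(u):=\frac{1}{2\pi i}\int_{\T}\overline{u}\,du=\sum_{m\in\mathbb{Z}}m|c_m|^2 .
\end{equation}
The integral does not depend on the parametrization, so $S(u\circ k)=S(u)$ for every orientation preserving diffeomorphism $k$ of $\T$.

Gronwall's area theorem \cite{GRO} deduces from \eqref{eqarea} that a univalent function $z+\sum_{m\ge1} b_mz^{-m}$ on $\D_+$ satisfies $\sum m|b_m|^2\le1$. We proceed in the opposite order: we first obtain coefficients with this bound, and then check univalence. This yields the analytic case of the welding theorem.

\begin{theorem}
\label{thmweld}
Let $k$ be an orientation preserving real-analytic diffeomorphism of $\T$. Then $k$ is a fingerprint of an analytic shape $\Gamma$. The corresponding maps $\phi_\pm$ extend holomorphically across $\T$, with nonzero derivative on $\T$. Any shape with fingerprint $k$ is the image of $\Gamma$ under a map of the form \eqref{eqT}.
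\end{theorem}

\begin{proof}
The map $k$ extends to a conformal map between two neighborhoods of $\T$. Since it preserves orientation, both $k$ and its inverse $k^{-1}$ send points just outside $\T$ to points outside $\T$. Fix $r>1$ such that $k$ is holomorphic for $1/r<|z|<r$ and $|k(z)|>1$ for $1<|z|<r$. Let $C_\rho$ denote the circle $|z|=\rho$, traversed counterclockwise.

\smallskip
\noindent\textit{The exterior map.}
For a polynomial $p$, let $c_m(p)$ be the Fourier coefficients of $p\circ k^{-1}$. By \eqref{eqarea}, we have $\sum_{m\in\mathbb{Z}} m|c_m(p)|^2=S(p\circ k^{-1})=S(p)\ge0$, and therefore
$$|c_{-1}(p)|^2\le\sum_{m\ge1}m|c_m(p)|^2<\infty .$$
Thus $(c_m(p))_{m\ge1}\mapsto c_{-1}(p)$ is a well-defined linear functional of norm at most one on a subspace of the Hilbert space of sequences with $\sum_{m\ge1}m|c_m|^2<\infty$. The Riesz representation theorem, applied on the closure of this subspace, gives numbers $b_m$ with $\sum_{m\ge1} m|b_m|^2\le1$ such that
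\begin{equation}\label{eqriesz}
c_{-1}(p)=\sum_{m\ge1}m\,b_m\,c_m(p)\qquad\text{for every polynomial }p.
\end{equation}
As $|b_m|\le1$, we may define
$$g(z):=z+\sum_{m\ge1}b_mz^{-m}\qquad(|z|>1).$$

\smallskip
\noindent\textit{The interior map.}
Let $1<\rho<r$. Moving the contour to $\T$ and substituting $\zeta=k(z)$, we find that
$$\frac{1}{2\pi i}\int_{C_\rho}\frac{p'(z)}{k(z)^{m}}\,dz=\frac{1}{2\pi i}\int_{\T}\zeta^{-m}\,d(p\circ k^{-1})(\zeta)=m\,c_m(p)\qquad(m\in\mathbb{Z}).$$
The series for $g(k(z))$ converges uniformly on $C_\rho$, so \eqref{eqriesz} says precisely that
$$\frac{1}{2\pi i}\int_{C_\rho}g(k(z))\,p'(z)\,dz=-c_{-1}(p)+\sum_{m\ge1}m\,b_m\,c_m(p)=0 .$$
Taking $p=z,z^2,z^3,\dots$, we see that the Laurent series of $g\circ k$ in $1<|z|<r$ has no negative powers. Hence $g\circ k$ extends to a holomorphic function $f$ on the disk $|z|<r$. In turn, $f\circ k^{-1}$ continues $g$ across $\T$, and $f=g\circ k$ near $\T$.

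\smallskip
\noindent\textit{Univalence.}
Fix $w\in\C$. Let $N_-$ be the number of zeros of $f-w$ in $\overline{\D}$ and $N_+$ the number of zeros of $g-w$ in $\D_+$, with multiplicities. Both are finite, because $f$ and $g$ are nonconstant and holomorphic across $\T$. Choose $\sigma>1$ such that $g\ne w$ on $V:=\{1<|z|\le\sigma\}$, and then $\rho\in(1,r)$ such that $k$ maps $\{1<|z|\le\rho\}$ into $V$. In particular, $f\neq w$ for $1<|z|\le\rho$. The curve $k\circ C_\rho$ winds once around the origin, as $k\circ C_1$ does, so it is homotopic to $C_\sigma$ in $V$. Since $g$ has a single simple pole in $\D_+$, the argument principle gives
$$N_-=\frac{1}{2\pi i}\int_{C_\rho}\frac{df}{f-w}=\frac{1}{2\pi i}\int_{k\circ C_\rho}\frac{dg}{g-w}=\frac{1}{2\pi i}\int_{C_\sigma}\frac{dg}{g-w}=1-N_+ .$$
So $f|_{\overline{\D}}$ and $g|_{\D_+}$ together take every value exactly once, counting multiplicity; for the value $\infty$ this is clear. In other words, $f$ is injective with nonzero derivative on $\overline{\D}$, $g$ is injective on $\D_+$, and the sets $f(\D)$, $f(\T)$, $g(\D_+)$ partition $\Sph$. Therefore $\Gamma:=f(\T)$ is an analytic shape with conformal maps $\phi_-=f$ and $\phi_+=g$, and with fingerprint $k$. The relation $f=g\circ k$ shows that $g'\ne0$ on $\T$ as well.

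\smallskip
\noindent\textit{Uniqueness.}
Let $\psi_\pm$ be the conformal maps of another shape, with $\psi_+\circ k=\psi_-$ on $\T$. Choose $T$ of the form \eqref{eqT} so that $v:=\psi_+-T\circ g$ vanishes at $\infty$. On $\T$, the function $v$ has only negative powers in its Fourier series, while $v\circ k=\psi_--T\circ f$ has none. By \eqref{eqarea},
$$0\le S(v\circ k)=S(v)\le0,$$
and $S(v)=0$ forces $v=0$. Hence $\psi_\pm=T\circ\phi_\pm$.
\end{proof}

\section{Rational Lemniscates}
\label{secrat}

Given a rational map $R$ of degree $n\ge1$ with $R(\infty)=\infty$, put
$$\Gamma(R):=R^{-1}(\T),\qquad\Omega_-(R):=R^{-1}(\D),\qquad\Omega_+(R):=R^{-1}(\D_+).$$
We call the \textit{lemniscate} $\Gamma(R)$ \textit{proper} if it is a shape, so that it has a fingerprint. The nonempty open sets $\Omega_-(R)$ and $\Omega_+(R)$ are then the inside and the outside of $\Gamma(R)$; in particular, both are simply connected.

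Recall that a \textit{Blaschke product} of degree $n$ is a function
$$B(z)=e^{i\theta}\prod_{j=1}^n\frac{z-a_j}{1-\overline{a_j}z}\qquad(\theta\in\mathbb{R},\ a_j\in\D).$$
It maps each of $\D$, $\T$ and $\D_+$ into itself. By the maximum principle, these are exactly the functions that are holomorphic on $\D$, continuous on $\overline{\D}$, unimodular on $\T$ and have $n$ zeros.

One half of the characterization is immediate, and we argue as in \cite{EKS,YOU}. If $\Gamma(R)$ is proper, with conformal maps $\phi_\pm$ and fingerprint $k$, set
\begin{equation}\label{eqAB}
A=R\circ\phi_+\ \text{ on }\D_+,\qquad B=R\circ\phi_-\ \text{ on }\D .
\end{equation}
The criterion just recalled shows that $B(z)$ and $1/A(1/z)$ are Blaschke products of degree $n$. Hence so is $A$, and $A(\infty)=\infty$. Applying $R$ to the identity $\phi_+\circ k=\phi_-$ gives $A\circ k=B$ on $\T$.

For the other half, let $A$ and $B$ be any Blaschke products of degree $n$. On $\T$ we have $zB'(z)/B(z)=\sum_j(1-|a_j|^2)/|z-a_j|^2>0$, and similarly for $A$. Thus $A(e^{it})=e^{i\alpha(t)}$ and $B(e^{it})=e^{i\beta(t)}$, where $\alpha$ and $\beta$ are increasing analytic diffeomorphisms of $\mathbb{R}$ that gain $2\pi n$ when $t$ gains $2\pi$. The continuous solutions $k:\T\to\T$ of $A\circ k=B$ are therefore the $n$ maps
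$$k(e^{it})=\exp\big(i\alpha^{-1}(\beta(t)+2\pi j)\big)\qquad(j=0,\dots,n-1).$$
Each of them is an orientation preserving analytic diffeomorphism. It remains to paste $A$ and $B$ together as in \cite{YOU}, which we can now do directly on $\Sph$.

\begin{theorem}
\label{thmfactor}
Let $A$ and $B$ be Blaschke products of degree $n$ with $A(\infty)=\infty$, and let $k:\T\to\T$ be a continuous solution of $A\circ k=B$. Let $\Gamma$ and $\phi_\pm$ be given by Theorem \ref{thmweld}. Then there is a rational map $R$ of degree $n$ that satisfies \eqref{eqAB}, fixes $\infty$ and has $\Gamma(R)=\Gamma$.
\end{theorem}

\begin{proof}
Define $R:=B\circ\phi_-^{-1}$ on $\overline{\Omega_-}$ and $R:=A\circ\phi_+^{-1}$ on $\Omega_+$. This function is meromorphic off $\Gamma$. The identities $\phi_+\circ k=\phi_-$ and $A\circ k=B$ persist near $\T$, so for $z$ just outside $\T$,
$$R(\phi_-(z))=R(\phi_+(k(z)))=A(k(z))=B(z).$$
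Hence $R\circ\phi_-=B$ on a full neighborhood of $\T$. As $\phi_-'\ne0$ on $\T$, the function $R$ is holomorphic near $\Gamma$ too, and so it is rational. By construction, $|R|<1$ on $\Omega_-$, $|R|=1$ on $\Gamma$ and $|R|>1$ on $\Omega_+$. Finally, $R(\infty)=A(\infty)=\infty$, and $R$ has degree $n$ because it has as many zeros as $B$.
\end{proof}

We arrive at the main theorem of \cite{YOU}.

\begin{theorem}[Younsi]
\label{thmR}
A diffeomorphism $k$ of $\T$ is a fingerprint of the proper lemniscate of some rational map $R$ of degree $n$ with $R(\infty)=\infty$ if and only if
$$A\circ k=B$$
for some Blaschke products $A$ and $B$ of degree $n$ with $A(\infty)=\infty$.

The lemniscate is determined by $k$ up to a map $T$ of the form \eqref{eqT}. Given $A$, $B$ and $k$, the map $R$ can be chosen to satisfy \eqref{eqAB}, and it is then unique up to replacing $R$ by $R\circ T$.
\end{theorem}

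\begin{proof}
Necessity was shown after \eqref{eqAB}, sufficiency is Theorem \ref{thmfactor}, and the uniqueness of the lemniscate is part of Theorem \ref{thmweld}. Suppose that $R_1$ also has a proper lemniscate with fingerprint $k$, and that its normalized exterior map $\psi_+$ satisfies $R_1\circ\psi_+=A$. Then $\psi_+=T\circ\phi_+$ for some $T$ of the form \eqref{eqT}, so $R_1\circ T\circ\phi_+=A=R\circ\phi_+$ on $\D_+$. Hence $R=R_1\circ T$.
\end{proof}

The uniqueness clause in the arXiv version of \cite{YOU} speaks of postcomposition with $T$ and does not mention \eqref{eqAB}. It has to be read as above. Indeed, postcomposition with $T$ changes the level set being considered. Moreover, $k$ and $n$ alone do not determine $R$: the maps $z^2$ and $z(2z-1)/(2-z)$ both have lemniscate $\T$, yet only one of them is a polynomial. The pairs $(A,B)$ that share a given $k$ are described in \cite{LAZ}.

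\section{Polynomial Lemniscates}
\label{secpol}

The choice $A(z)=z^n$ gives back the polynomial theorem.

\begin{corollary}[Ebenfelt, Khavinson and Shapiro \cite{EKS}]
The fingerprints of proper lemniscates of polynomials $P$ of degree $n$ with positive leading coefficient are exactly the continuous branches $k=B^{1/n}$ on $\T$, where $B$ is a Blaschke product of degree $n$. The fingerprint determines $P$ up to precomposition with a map of the form \eqref{eqT}.
\end{corollary}

\begin{proof}
For such a polynomial, the Blaschke product $A=P\circ\phi_+$ has all its poles at $\infty$ and has a positive leading coefficient. Thus $A(z)=z^n$, and $k(z)^n=B(z)$ with $B=P\circ\phi_-$. Conversely, apply Theorem \ref{thmfactor} with $A(z)=z^n$. The resulting map $R$ has no finite pole and satisfies $R(\phi_+(z))=z^n$, so it is a polynomial of degree $n$ with positive leading coefficient. Since $A$ is the same for every $P$, uniqueness follows from Theorem \ref{thmR}.
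\end{proof}

\end{document}
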